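\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[small,bf]{caption}
\usepackage{longtable}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ph}{\varphi}

\title{A Dihedral Acute Triangulation of the Cube\\ from Orthogonal Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-3em}
\begin{abstract}
A proof that needs no computer is given for the existence of a dihedral
acute triangulation of the cube. Most of the tetrahedra come from
quadruples of mutually orthogonal spheres and are treated together. Up
to symmetry there remain a regular tetrahedron and sixteen tetrahedra
with integer vertices, which are checked in one table.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A tetrahedron is \emph{acute} if its six dihedral angles are less than
$90^\circ$, and an \emph{acute triangulation} is a face-to-face
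subdivision into acute tetrahedra. Angle conditions of this kind arise
in discrete maximum principles for finite elements; see the
survey~\cite{BKKS}. Eppstein, Sullivan, and \"Ung\"or~\cite{ESU}
triangulated space and slabs acutely and left the case of the cube open.

The cube was settled twice, independently, with the help of computers.
VanderZee, Hirani, Zharnitsky, and Guoy~\cite{VHZG} placed $277$ points
by mesh optimization. To verify their result one computes the Delaunay
triangulation of these points and tests its $1370$ tetrahedra, which
fall into $82$ symmetry classes. Kopczy\'nski, Pak, and
Przytycki~\cite{KPP} cut the cube into five tetrahedra and filled each
with a $543$-cell subcomplex of the $600$-cell, introduced by Przytycki
and \'Swi\c{a}tkowski~\cite{PS}. They began with a stereographic
projection and let a program adjust the vertices until all angles were
acute.

In two dimensions there is a structural source of acuteness: the centers
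of three mutually orthogonal circles span an acute triangle.
Maehara~\cite{Maehara} used this to realize planar triangulations. Kim
and Walsh~\cite{KW} related acute triangulations of the $2$-sphere to
right-angled hyperbolic polyhedra, and suggested a similar relation one
dimension higher. The centers of four mutually orthogonal spheres
likewise span an acute tetrahedron, of the classical orthocentric
kind~\cite{EHM,KS}.

This paper applies orthogonal spheres to the complex of~\cite{PS,KPP}
and obtains a short proof of the theorem of~\cite{VHZG}.

\medskip
\noindent\textbf{Theorem.} \emph{The cube in $\RR^3$ has an acute
triangulation, invariant under the $24$ symmetries of an inscribed
regular tetrahedron. It has infinitely many acute triangulations.}
\medskip

Two observations shorten the proof. First, one formula places the
complex in an octant, with three of its four sides on the coordinate
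planes and with all $543$ tetrahedra automatically acute. Second, after
an adjustment near the fourth side, four copies fit directly against
each other and leave only one regular tetrahedron in the middle of the
cube. The case checking that remains concerns eight rounded points and
sixteen integer tetrahedra, and it is printed in
Appendix~\ref{sec:tables}. The only outside facts used are elementary
properties of the regular $600$-cell.

Section~\ref{sec:triangulation} defines the piece that fills one corner
of the cube, Sec.~\ref{sec:method} proves that it is an acute
triangulation, and Sec.~\ref{sec:symmetry} assembles the cube.

\section{The Acute Triangulation}
\label{sec:triangulation}

Let $\ph=(1+\sqrt5)/2$, and inscribe the regular $600$-cell in the unit
sphere of $\RR^4$. We use the following standard facts~\cite{Coxeter}.
Its boundary consists of $600$ regular tetrahedra, called \emph{cells},
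with five around each edge. Every permutation of the vertices of a cell
extends to a symmetry. Distinct vertices satisfy $u\cdot v=\ph/2$ if
they are neighbors and $u\cdot v\le1/2$ otherwise. The neighbors of $u$
form a regular icosahedron centered at $\ph u/2$, whose faces span with
$u$ the $20$ cells at $u$. In particular
\[
  d(u,v)=\ph^2-2\ph\,u\cdot v
\]
is $-1/\ph$ for equal vertices, $0$ for neighbors, and at least $1$ for
all other pairs.

Fix a cell $a_1a_2a_3a_4$, and let $X$ consist of the cells containing
none of the $a_k$. By inclusion and exclusion there are
$600-(4\cdot20-6\cdot5+4\cdot2-1)=543$ of them. A vertex $v$ is
determined by its \emph{label} $y(v)=(y_1,y_2,y_3,y_4)$, where
$y_k=d(v,a_k)$. For a vertex of $X$ each $y_k$ is $0$ or at least $1$.
The six symmetries that permute $a_1,a_2,a_3$ and fix $a_4$ act on $X$
by permuting $y_1,y_2,y_3$. We call the images of a vertex or cell under
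them its \emph{copies}.

Labels are easy to compute. If $u_1u_2u_3v$ and $u_1u_2u_3v'$ are
distinct cells, then $v'$ is the mirror image of $v$ in the linear span
of the $u_i$. Hence $v+v'=(u_1+u_2+u_3)/\ph$, which gives
$v\cdot v'=1/2$ and
\begin{equation}\label{eq:step}
  y(v)+y(v')=\ph^{-1}\bigl(y(u_1)+y(u_2)+y(u_3)\bigr)+\ph^{-2}(1,1,1,1).
\end{equation}
Starting from $a_1a_2a_3a_4$ and replacing $a_1,a_2,a_3$ in turn, we
reach vertices $B,E,F$ with labels
\begin{equation}\label{eq:outer}
  (1,0,0,0),\qquad(1,1,0,0),\qquad(\ph,1,1,0).
\end{equation}
Their nine copies and $a_1,a_2,a_3$ account for all twelve neighbors of
$a_4$. By symmetry, any label in $X$ with a zero entry is a permutation
of one in~\eqref{eq:outer}. We call the nine vertices of $X$ with
$y_4=0$ \emph{outer}, and we call a cell of $X$ outer if it has an outer
vertex. All other vertices and cells of $X$ are \emph{inner}.

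Put $\tau=\ph^{3/2}$ and define affine functions on $\RR^4$ by
\[
  z=\ph^{-1}+y_1+y_2+y_3+y_4,\qquad w=z+\tau y_4 .
\]
At each vertex of $X$ we have $w>0$, and we assign to it a center and a
radius,
\begin{equation}\label{eq:p}
  p=\frac{100\ph^3}{w}\,(y_1,y_2,y_3),\qquad r=\frac{100\ph^2}{w}.
\end{equation}
The final position $q(v)$ of a vertex is $p(v)$, with two exceptions.
The outer vertices are moved to
\[
  q(B)=(292,0,0),\qquad q(E)=(146,146,0),\qquad q(F)=(184,108,108),
\]
and for the eight inner vertices in Table~\ref{tab:vertices} the
coordinates of $p$ are rounded to the nearest integer. The same changes
are made at all copies, so $q$ respects permutations of the three
coordinates.

\medskip
\noindent\textbf{Proposition.} \emph{Placed by $q$, the cells of $X$
form an acute triangulation of the polytope}
\[
  Q=\{x\in\RR^3:\ x_i\ge0,\quad x_i+x_j\le292\ \ (i\ne j),\quad
  x_1+x_2+x_3\le400\}.
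\]

The triangulation of the cube $[0,292]^3$ will consist of four such
pieces and a regular tetrahedron, for a total of $4\cdot543+1=2173$
tetrahedra.

\section{Method of Construction}
\label{sec:method}

We prove the proposition in four steps. The first shows that $p$ makes
every cell acute and puts adjacent cells on opposite sides of their
common triangle. The next two show that passing from $p$ to $q$
preserves the acuteness and the orientation of every cell. The last
shows that the cells fill $Q$.

\subsection{Orthogonal spheres}
\label{sec:spheres}

For all $u,v\in\RR^4$,
\begin{equation}\label{eq:form}
  \ph^{-1}d(u,v)=\ph^{-3}z(u)z(v)-y(u)\cdot y(v).
\end{equation}
Both sides are symmetric and affine in each argument, so it is enough to
check the cases $u=a_k$ and $u=v=0$. In the first, $z(a_k)=0$ and
$y(a_k)=-e_k/\ph$, where $e_k$ is a standard basis vector, and both
sides equal $y_k(v)/\ph$. In the second, $y_k(0)=\ph^2$ and
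$z(0)=\ph^5$, and the identity reads $\ph=\ph^7-4\ph^4$.

On the vertices of $X$ write $P=(y_1,y_2,y_3)/w$ and
$f=(z-\tau y_4)/(\ph^3w)$. Since $\tau^2=\ph^3$,
equation~\eqref{eq:form} becomes
\[
  \frac{2\,d(u,v)}{\ph\,w(u)w(v)}=f(u)+f(v)-2P(u)\cdot P(v).
\]
Taking $u=v$ gives $f=|P|^2-(\ph w)^{-2}$. Substituting this and
rescaling, we find
\begin{equation}\label{eq:dist}
  |p(u)-p(v)|^2=r(u)^2+r(v)^2+2\ph\,d(u,v)\,r(u)r(v).
\end{equation}
Thus the spheres assigned to neighbors are orthogonal.\footnote{These
are the boundary spheres of walls of the right-angled hyperbolic
$120$-cell, seen in the upper half-space model with the point at
infinity on three walls. This explains~\eqref{eq:p} but is not needed in
the proof.}

Consider a cell with radii $r_1,\dots,r_4$. By~\eqref{eq:dist} its image
under $p$ is congruent to the tetrahedron with vertices $r_ie_i$ in the
hyperplane $\sum x_i/r_i=1$ of $\RR^4$. Let $s$ be the unit normal of
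this hyperplane with positive entries, so that $s_i$ is proportional to
$1/r_i$. The vectors $e_i-s_is$ are inward normals of the four faces,
and their pairwise inner products are $-s_is_j$. The dihedral angles
therefore satisfy
\begin{equation}\label{eq:cos}
  \cos\theta_{ij}=\frac{s_is_j}{\sqrt{(1-s_i^2)(1-s_j^2)}}>0,
\end{equation}
and the tetrahedron is acute.

Now let $u_1u_2u_3v$ and $u_1u_2u_3v'$ be distinct cells of $X$. The
points $x$ at which $|x-p(u_i)|^2-r(u_i)^2$ is independent of $i$ form a
line perpendicular to the common triangle. On this line the common value
is $h^2-c$, where $h$ is the signed height above the plane of the
triangle and $c$ is a constant. By~\eqref{eq:dist}, both $p(v)$ and
$p(v')$ lie on the line, at heights with $h^2-c=r(v)^2$ and
$h'^2-c=r(v')^2$. Since $v$ and $v'$ are not neighbors, \eqref{eq:dist}
also gives $(h-h')^2>h^2+h'^2-2c$, that is, $hh'<c$. But $h^2$ and
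$h'^2$ both exceed $c$, so $|hh'|>c$. Hence $hh'<0$, and the two
tetrahedra lie on opposite sides of the triangle.

\subsection{The inner cells}
\label{sec:inner}

The margin in~\eqref{eq:cos} is large enough to absorb the rounding.

\medskip
\noindent\textbf{Lemma.} \emph{Suppose the radii of a cell satisfy
$r_i/r_j\le\rho$ for all $i,j$. Displace its vertices from their
positions under $p$ by vectors $\delta_i$, and put
$\varepsilon^2=\sum|\delta_i|^2/r_i^2$. If
$2\varepsilon^2(1+2\rho^2)^2<1$, then the tetrahedron stays acute and
keeps its orientation.}

\medskip
\noindent\emph{Proof.} For $i\ne j$ we have
$s_i^2/(1-s_j^2)\ge1/(1+2\rho^2)$, so~\eqref{eq:cos} gives
$\cos\theta_{ij}\ge1/(1+2\rho^2)>\sqrt2\,\varepsilon$.

Work in the hyperplane above, and displace the vertices by $t\delta_i$
for $0\le t\le1$. This is an affine map with linear part
$\mathrm{id}+tA$, where $Ax=\sum x_i\delta_i/r_i$. The Frobenius norm of
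$A$ is at most $\varepsilon<1$, so the tetrahedron never degenerates and
keeps its orientation. If it ceases to be acute, then at some time two
of its unit inward normals $m,m'$ are perpendicular. The same faces of
the original tetrahedron have inward normals $m+tA^{T}m$ and
$m'+tA^{T}m'$. These make acute angles $\alpha,\alpha'$ with $m,m'$,
where $\sin\alpha\le|A^Tm|$ and $\sin\alpha'\le|A^Tm'|$. The original
dihedral angle $\theta$ is then within $\alpha+\alpha'$ of a right
angle, and
\[
  \cos\theta\le\sin\alpha+\sin\alpha'\le|A^Tm|+|A^Tm'|
  \le\sqrt2\,\varepsilon,
\]
a contradiction.\hfill$\square$
\medskip

To bound $\rho$, let $u$ be an inner vertex and $v$ a neighbor. The
opposite vertex $v^*=\ph u-v$ of the icosahedron is also a neighbor of
$u$, so it is not $a_4$. Every vertex other than $a_4$ has $w\ge0$.
Since $w$ is affine and $w(0)=\ph^2(\ph^3+\tau)$,
\begin{equation}\label{eq:ratio}
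  w(v)\le w(v)+w(v^*)=\ph\,w(u)+(2-\ph)\,w(0)=\ph\,w(u)+\ph^3+\tau .
\end{equation}
Recall that $r$ is proportional to $1/w$. By Table~\ref{tab:vertices},
every inner vertex has $|q-p|<0.023\,r$. There are two cases for an
inner cell.

\emph{No vertex lies on a coordinate axis.} Then each label either is a
permutation of $(\ph,1,1,0)$ or has no zero entry. So $\sum y_k\ge\ph+2$
and $w\ge\ph^3+\tau$ at all four vertices. By~\eqref{eq:ratio} we may
take $\rho=\ph+1$, and
\[
  2\varepsilon^2(1+2\rho^2)^2<8\,(0.023)^2\,(14.8)^2<1 .
\]

\emph{Some vertex lies on a coordinate axis.} Every inner vertex has
$y_4\ge1$, hence $w\ge\ph+\tau$ and $r<72$. By~\eqref{eq:ratio} we may
take $\rho=3.4$. Only copies of the vertices $G,H,I,J,K$ of
Table~\ref{tab:vertices} move by more than $0.008\,r$, and they have
$r<30$. By~\eqref{eq:dist}, such a vertex of our cell is within
$\sqrt{72^2+30^2}=78$ of the axis. The table shows that just one of
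these vertices, a copy of $J$, is so close to a given axis. Hence
\[
  2\varepsilon^2(1+2\rho^2)^2
  <2\,\bigl(0.023^2+3\cdot0.008^2\bigr)\,(24.2)^2<1 .
\]

In both cases the lemma applies. Every inner cell is therefore acute
under $q$ and has the same orientation as under $p$.

\subsection{The outer cells}
\label{sec:outer}

Table~\ref{tab:cells} lists sixteen cells. The first, $BEFG$, is
obtained from $BEFa_4$ by~\eqref{eq:step}. Each later row is obtained
by~\eqref{eq:step} from the preceding row, except that rows $5$ and $12$
come from rows $3$ and $10$. This confirms that the rows are cells of
$X$ and produces the labels in Table~\ref{tab:vertices}.

Their copies are all the outer cells. Indeed, deleting three, two, or
one mutually adjacent vertices from an icosahedron leaves $10$, $12$, or
$15$ faces. So $B,E,F$ lie in $10,12,15$ cells of $X$, and there are
$3(10+12+15)=111$ incidences between outer vertices and cells. The $73$
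copies of the listed cells already supply $111$ incidences.

For each row the table gives inward normals of the four faces under $q$,
followed by their six inner products. All the products are negative, so
every outer cell is acute.

The cell $BCDJ$ has the same orientation under $p$ and $q$, because in
both placements the vectors $B-C$, $D-C$, $J-C$ form a triangular matrix
with positive diagonal. Whenever one row was obtained from another, the
table shows opposite normals on their common triangle. The two cells
thus lie on opposite sides of it under $q$, as they do under $p$. So if
one of them keeps its orientation, the other does too. It follows that
all sixteen cells, and all their copies, keep their orientations.

\subsection{Filling the polytope}
\label{sec:fill}

We now know that, under $q$, all cells are acute and any two with a
common triangle lie on opposite sides of it. A standard covering
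argument (compare~\cite[Ch.~4]{DRS}) finishes the proof of the
proposition.

All the tetrahedra lie in the closed positive octant. A triangle that
belongs to only one cell of $X$ spans a cell of the $600$-cell with some
$a_k$, so $y_k=0$ at its three vertices. For $k\le3$ it lies in a
coordinate plane. For $k=4$, Table~\ref{tab:cells} shows that it is a
copy of $BEF$, $EFF'$, or $FF'F''$. The first two lie in the facet
$x_1+x_2=292$ of $Q$, and the third is the facet $x_1+x_2+x_3=400$.

Count the tetrahedra that contain a generic point of the open octant.
The count does not change across a shared triangle, where one tetrahedron
is left and another entered. It is therefore constant inside $Q$, and it
is zero on the rest of the open octant, which is connected and
unbounded. It changes by one across $FF'F''$. Hence the tetrahedra cover
exactly $Q$ and have disjoint interiors.

Finally, suppose two tetrahedra contain a point $x$. A generic path near
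$x$ in the interior of $Q$ joins them through shared triangles
containing $x$. The smallest face containing $x$ is unchanged at each
crossing, so it is the same in both tetrahedra. Taking $x$ in the
relative interior of their intersection shows that they meet in a common
face. This proves the proposition.

\section{Symmetries of the Triangulation}
\label{sec:symmetry}

The cube $[0,292]^3$ has center $Z=(146,146,146)$. The identity and the
half-turns about the three lines through $Z$ parallel to the coordinate
axes carry the origin to four alternate corners. The points of the cube
that are at least as close to the origin as to the other three of these
corners form the polytope
\[
  R=\{x:\ x_i\ge0,\quad x_i+x_j\le292\ \ (i\ne j)\},
\]
so the four images of $R$ tile the cube. The vertices of $R$ are the
origin, the three copies of $q(B)$, and $Z$. The plane $x_1+x_2+x_3=400$
cuts $R$ into $Q$ and the tetrahedron $ZFF'F''$. The four images of the
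latter make up the regular tetrahedron $T$ with vertices
\[
  Z+38\,(\pm1,\pm1,\pm1),\qquad\text{with an even number of minus signs.}
\]
Thus the cube is tiled by $T$ and the four images of $Q$.

Triangulate each image of $Q$ by the proposition. Each meets $T$ in a
single triangle, an image of $FF'F''$. They also match each other. For
example, the half-turn
\[
  (x_1,x_2,x_3)\mapsto(292-x_1,\,292-x_2,\,x_3)
\]
is the exchange of $x_1$ and $x_2$, which preserves the triangulation of
$Q$, followed by reflection in the plane $x_1+x_2=292$. So any two of
the four triangulations are mirror images in their common facet, and
they agree on it. Since $T$ is acute, we have an acute triangulation of
the cube. It is invariant under the half-turns and the coordinate
permutations, which generate the $24$ symmetries of the tetrahedron on
the four alternate corners.

The last assertion of the theorem follows by reflection, as
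in~\cite{VHZG}. Divide a cube into $n^3$ equal cubes, triangulate one,
and extend by reflecting in the dividing planes. This gives an acute
triangulation with $2173\,n^3$ tetrahedra for every $n\ge1$, and the
theorem is proved.

\section{Conclusions}
\label{sec:conclusions}

Orthogonal spheres give an acute triangulation near a corner of the
cube, and sixteen explicit tetrahedra are enough to join four such
corners. The gain is in the proof and not in the mesh. The triangulation
is larger than that of~\cite{VHZG}, one dihedral angle of $BCDJ$ is
about $89.9^\circ$, and we make no claim that it is Delaunay or
well-centered.

It is natural to ask whether the adjustment can be avoided altogether.
Is there a triangulation of a rectangular box, with a sphere centered at
each vertex, in which the spheres at the ends of every edge are
orthogonal? By~\eqref{eq:cos} such a triangulation would be acute
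without any further checking.

\appendix

\section{Vertex Coordinates and Face Normals}
\label{sec:tables}

Table~\ref{tab:vertices} lists, up to copies, the vertices at which $q$
differs from $p$. Table~\ref{tab:cells} also uses four of their copies,
placed at
\begin{align*}
  q(D')&=(67,109,0), & q(G')&=(124,48,77),\\
  q(F')&=(108,184,108), & q(F'')&=(108,108,184).
\end{align*}
To check a normal $n_i$, verify that $n_i\cdot q$ takes one value at the
three vertices other than the $i$th and a larger value at the $i$th. In
row $1$, for instance, $n_2\cdot q$ is $8468$ at $B,F,G$ and $21754$
at~$E$.

{\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{longtable}{|c|l|l|r|l|c|}
\caption{The adjusted vertices. The values of $p$ and $r$ come
from~\eqref{eq:p} and are given to three decimals.}
\label{tab:vertices}\\
\hline
 & label $y$ & $p$ & $r$ & $q$ & $|q-p|/r$\\
\hline
\endfirsthead
\hline
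 & label $y$ & $p$ & $r$ & $q$ & $|q-p|/r$\\
\hline
\endhead
$B$ & $(1,0,0,0)$ & $(261.803,0,0)$ & & $(292,0,0)$ & \\
$E$ & $(1,1,0,0)$ & $(161.803,161.803,0)$ & & $(146,146,0)$ & \\
$F$ & $(\ph,1,1,0)$ & $(161.803,100,100)$ & & $(184,108,108)$ & \\
\hline
$C$ & $(1,0,0,1)$ & $(90.588,0,0)$ & $55.986$ & $(91,0,0)$ & $<0.008$\\
$D$ & $(\ph,1,0,1)$ & $(108.895,67.301,0)$ & $41.594$ & $(109,67,0)$ & $<0.008$\\
$G$ & $(\ph^2,\ph,1,1)$ & $(124.437,76.906,47.531)$ & $29.376$ & $(124,77,48)$ & $<0.023$\\
$H$ & $(\ph^2,\ph^2,\ph,1)$ & $(105.317,105.317,65.089)$ & $24.862$ & $(105,105,65)$ & $<0.023$\\
$I$ & $(\ph^2,\ph^2,\ph^2,1)$ & $(96.183,96.183,96.183)$ & $22.706$ & $(96,96,96)$ & $<0.023$\\
$J$ & $(\ph^2,1,1,\ph)$ & $(108.895,41.594,41.594)$ & $25.707$ & $(109,42,42)$ & $<0.023$\\
$K$ & $(\ph+2,\ph^2,\ph^2,\ph)$ & $(106.282,76.906,76.906)$ & $18.155$ & $(106,77,77)$ & $<0.023$\\
$M$ & $(\ph^2,\ph^2,1,\ph)$ & $(93.966,93.966,35.892)$ & $22.182$ & $(94,94,36)$ & $<0.008$\\
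\hline
\end{longtable}
}

{\scriptsize
\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.25}
\begin{longtable}{|r|l|c|llll|}
\caption{The outer cells. The first line of each row gives inward
normals $n_i$ of the faces opposite the four vertices, in order. The
second gives $n_i\cdot n_j$ for $ij=12,13,14,23,24,34$.}
\label{tab:cells}\\
\hline
 & cell & copies & $n_1$ & $n_2$ & $n_3$ & $n_4$\\
\hline
\endfirsthead
\hline
 & cell & copies & $n_1$ & $n_2$ & $n_3$ & $n_4$\\
\hline
\endhead
1 & $BEFG$ & 6 & $(402,-300,-247)$ & $(29,120,-91)$ & $(48,48,91)$ & $(-1,-1,0)$\\*
 & & & \multicolumn{4}{l|}{$-1865,\ -17581,\ -102,\ -1129,\ -149,\ -96$}\\
\hline
2 & $BDEG$ & 6 & $(3792,-1776,-815)$ & $(-48,-48,-91)$ & $(1072,2928,-945)$ & $(0,0,1)$\\*
 & & & \multicolumn{4}{l|}{$-22603,\ -364929,\ -815,\ -106005,\ -91,\ -945$}\\
\hline
3 & $BDGJ$ & 6 & $(108,-42,-25)$ & $(-406,576,-2345)$ & $(938,2562,1525)$ & $(-1072,-2928,945)$\\*
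 & & & \multicolumn{4}{l|}{$-9415,\ -44425,\ -16425,\ -2481241,\ -3467321,\ -7065947$}\\
\hline
4 & $BCDJ$ & 6 & $(469,-126,-75)$ & $(-938,-2562,-1525)$ & $(0,1,-1)$ & $(0,0,1)$\\*
 & & & \multicolumn{4}{l|}{$-2735,\ -51,\ -75,\ -1037,\ -1525,\ -1$}\\
\hline
5 & $BGG'J$ & 3 & $(41,-15,-15)$ & $(406,2345,-576)$ & $(406,-576,2345)$ & $(-125,-168,-168)$\\*
 & & & \multicolumn{4}{l|}{$-9889,\ -9889,\ -85,\ -2536604,\ -347942,\ -347942$}\\
\hline
6 & $BFGG'$ & 3 & $(91,-60,-60)$ & $(125,168,168)$ & $(-29,91,-120)$ & $(-29,-120,91)$\\*
 & & & \multicolumn{4}{l|}{$-8785,\ -899,\ -899,\ -8497,\ -8497,\ -20999$}\\
\hline
7 & $FGG'K$ & 3 & $(29,18,18)$ & $(899,558,-2820)$ & $(899,-2820,558)$ & $(-91,60,60)$\\*
 & & & \multicolumn{4}{l|}{$-14645,\ -14645,\ -479,\ -2338919,\ -217529,\ -217529$}\\
\hline
8 & $FGHK$ & 6 & $(116,35,72)$ & $(248,-181,-443)$ & $(-899,2820,-558)$ & $(-1153,-2160,2269)$\\*
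 & & & \multicolumn{4}{l|}{$-9463,\ -45760,\ -45980,\ -486178,\ -900151,\ -6320755$}\\
\hline
9 & $FHIK$ & 6 & $(760,139,261)$ & $(0,1,-1)$ & $(-248,181,443)$ & $(120,-709,-171)$\\*
 & & & \multicolumn{4}{l|}{$-122,\ -47698,\ -51982,\ -262,\ -538,\ -233842$}\\
\hline
10 & $FF'HI$ & 3 & $(709,-120,171)$ & $(-120,709,171)$ & $(3,3,-25)$ & $(-43,-43,82)$\\*
 & & & \multicolumn{4}{l|}{$-140919,\ -2508,\ -11305,\ -2508,\ -11305,\ -2308$}\\
\hline
11 & $FF'F''I$ & 1 & $(25,-3,-3)$ & $(-3,25,-3)$ & $(-3,-3,25)$ & $(-1,-1,-1)$\\*
 & & & \multicolumn{4}{l|}{$-141,\ -141,\ -19,\ -141,\ -19,\ -19$}\\
\hline
12 & $EFF'H$ & 3 & $(43,43,-82)$ & $(3449,-979,1558)$ & $(-979,3449,1558)$ & $(-1,-1,0)$\\*
 & & & \multicolumn{4}{l|}{$-21546,\ -21546,\ -86,\ -4325778,\ -2470,\ -2470$}\\
\hline
13 & $EFGH$ & 6 & $(1153,2160,-2269)$ & $(2517,538,1927)$ & $(979,-3449,-1558)$ & $(-402,300,247)$\\*
 & & & \multicolumn{4}{l|}{$-308182,\ -2785951,\ -375949,\ -2393685,\ -374465,\ -1813084$}\\
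\hline
14 & $EGHM$ & 6 & $(625,738,-517)$ & $(1,-1,0)$ & $(-3,426,611)$ & $(-2517,-538,-1927)$\\*
 & & & \multicolumn{4}{l|}{$-113,\ -3374,\ -973910,\ -429,\ -1979,\ -1399034$}\\
\hline
15 & $DEGM$ & 6 & $(3,-426,-611)$ & $(312,420,-185)$ & $(237,-111,182)$ & $(-3792,1776,815)$\\*
 & & & \multicolumn{4}{l|}{$-64949,\ -63205,\ -1265917,\ -6346,\ -587959,\ -947510$}\\
\hline
16 & $DD'EM$ & 3 & $(111,-237,-182)$ & $(-237,111,-182)$ & $(3,3,-1)$ & $(0,0,1)$\\*
 & & & \multicolumn{4}{l|}{$-19490,\ -196,\ -182,\ -196,\ -182,\ -1$}\\
\hline
\end{longtable}
}

\end{document}
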